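\documentclass{amsproc}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\Da}{$(\mathrm{D}_\alpha)$}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Spectral representation of the response function]
{Convergence of the spectral representation of the response function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the integral that expresses the response function
(equivalently, the $A$-amplitude) of a half-line Schr\"odinger operator
through its spectral measure converges pointwise. Its Riesz means of order
one converge almost everywhere for every locally integrable potential, and
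no smaller order has this property. For each smaller order, including
ordinary convergence, we prove that the means either diverge almost
everywhere or are equiconvergent with those of the Fourier integral of the
potential. We give a necessary and sufficient condition for the second case
and find the optimal restriction on the size of the potential. In particular,
the integral converges almost everywhere for all potentials in $L^p$ exactly
when $1<p<\infty$.
\end{abstract}
\maketitle

\section{Introduction}

Let $q$ be a real function on $\R_+=[0,\infty)$, integrable on bounded
intervals, and let
\begin{equation}
H=-\partial_x^2+q(x)
\end{equation}
act in $L^2(\R_+)$ with the Dirichlet condition at the origin. In the limit
circle case we fix any self-adjoint condition at infinity. We write $\rho$
for the spectral measure of $H$ and $m$ for its Weyl function, and put
$\rho_0(\lm)=\frac{2}{3\pi}\lm_+^{3/2}$, $\sigma=\rho-\rho_0$. The
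\emph{response function} $r$ is defined by
$u_x(0,t)=-f'(t)+\int_0^tr(s)f(t-s)\,ds$, where $u$ solves
$u_{tt}-u_{xx}+qu=0$ with zero initial data and $u(0,t)=f(t)$. Our subject is
the formula
\begin{equation}\label{main}
r(t)=\int_{-\infty}^\infty\varphi_0(t,\lm)\,d\sigma(\lm),\qquad
\varphi_0(t,\lm)=\frac{\sin\sqrt\lm\,t}{\sqrt\lm}.
\end{equation}
We study it through the Riesz means
\begin{equation}
S_K^\al(t)=\int_{\lm\le K^2}\Bigl(1-\frac{\lm}{K^2}\Bigr)^\al
\varphi_0(t,\lm)\,d\sigma(\lm),\qquad\al\ge0,\quad K\to\infty.
\end{equation}
Ordinary convergence is the case $\al=0$. We begin with the earlier
interpretations of (\ref{main}) and the methods on which we build.

\subsection{The Gesztesy--Simon formula.}
Simon's $A$-amplitude \cite{Si} equals $A(x)=-2r(2x)$, see \cite{AMR}.
Gesztesy and Simon \cite{GS} proved (\ref{main}), with $\rho$ in place of
$\sigma$, as an identity of distributions on $(0,\infty)$. They also obtained
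it at the Lebesgue points of $q(t/2)$ after inserting the factor
$e^{-\eps\lm}$, $\eps\downarrow0$. This second result needs a lower bound on
the potential, such as $q\ge-Cx^2$ at infinity. They noted that their integral
is not conditionally convergent for problems on a finite interval and for
many problems on the half-line.

\subsection{The Remling formula.}
Remling \cite{R1,R2} described the de Branges spaces of $H$ in terms of $A$.
He proved (\ref{main}), with the measure $\sigma$, in the sense of
distributions for all locally integrable potentials.

\subsection{The Boundary Control method.}
Avdonin and Mikhaylov \cite{AM} expressed the connecting operator of this
method through $\sigma$. Their Theorem~2 asserts that the integral
(\ref{main}) converges to $r$ almost everywhere for every $q$. The proof
differentiates under the integral sign, and the assertion is not true in this
generality. Indeed, for $q=x^2$ the spectrum is $\{4j+3:j\ge0\}$, so
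\[
\int_{4j}^{4j+1}\varphi_0(t,\lm)\,d\sigma(\lm)
=-\frac1\pi\sin(2\sqrt j\,t)+o(1),\qquad j\to\infty .
\]
For no $t>0$ does this tend to zero. The facts that we take from \cite{AM}
are independent of that theorem.

\subsection{Tauberian methods.}
Comparing a spectral cutoff with a function of exponential type is the
classical route of Levitan and Marchenko to equiconvergence and Riesz
summability of eigenfunction expansions \cite{LS,Ma}. The case $\al\ge1$ below
is an application of their method. For $\al<1$ the behaviour of $q$ at
infinity matters. There we use the contour method of Pleijel \cite{Pl}, which
Sadov \cite{Sa} extended to Riesz means, Riccati estimates in the manner of
Atkinson \cite{At} and \cite{GS}, and a rescaling argument (compare
\cite{EKT}). For potentials on the line that are bounded with all
derivatives, complete asymptotics of the spectral function were found in
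\cite{GPS}. No such smoothness is available here.

Our purpose is to find the exact range of validity of (\ref{main}).
Theorem~\ref{T1} shows that $S_K^1\to r$ a.e.\ for every $q$. This strengthens
the Abelian formula of \cite{GS} and needs no lower bound on $q$. For
$0\le\al<1$ the same theorem reduces a.e.\ convergence to one necessary and
sufficient condition on $\rho$, to which for $\al=0$ one must add a.e.\
convergence of the Fourier integral of $q$. Theorem~\ref{T2} describes all
majorants of $|q|$ that guarantee the condition on $\rho$; for $\al=0$ the
answer is $\int_0^\infty|q|(1+x)^{-1}dx<\infty$. Theorem~\ref{T3} restates the
condition in terms of $q$ for potentials of critical size. For bounded $q$ and
$\al=0$ it reads
\[
\lim_{K\to\infty}\int_1^{cK}q(x)\cos2Kx\,\frac{dx}{x}=0
\quad\text{for every }c>0 .
\]
For potentials above the critical size our necessary and sufficient condition
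remains one on $\rho$.

\section{Convergence of the spectral integral.}

We write $\int f(k)\,d\sigma(k^2)$ for
$\int_{\lm\ge0}f(\sqrt\lm)\,d\sigma(\lm)$. The function $s_+^\al$ equals
$s^\al$ for $s>0$ and $0$ for $s<0$, with $0_+^0=1$, and
$g_\al(s)=s_+^\al e^{-s}$. By $\mathcal S$ we denote the Schwartz space. We
fix a smooth function $\zeta$ with $0\le\zeta\le1$, $\zeta(k)=0$ for $k\le1$
and $\zeta(k)=1$ for $k\ge2$.

\subsection{The response function and the spectral measure.}
We need two known facts. Put
$\tilde f(\lm)=\int_0^\infty f(t)\varphi_0(t,\lm)\,dt$ and extend $r$ as an
odd function. For real $f,g\in L^2(\R_+)$ of compact support,
\begin{equation}\label{pars}
\int\tilde f\tilde g\,d\rho=\int_0^\infty fg\,dt+
\frac12\int_0^\infty\!\!\int_0^\infty f(t)g(s)\int_{t-s}^{t+s}r(\tau)\,d\tau\,ds\,dt,
\end{equation}
see \cite[Proposition 3 and the proof of Theorem 1]{AM} or \cite{R1}. Next, by
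\cite[Section 2.2 and Appendix]{AM},
\begin{equation}\label{r1}
r(t)=-\tfrac12q(t/2)+r_1(t),\qquad r_1(t)=-\int_0^{t/2}q(x)w(x,t-x)\,dx,
\end{equation}
where the Goursat kernel $w$ is continuous and the variation of $w(x,\cdot)$
on $[x,T]$ is bounded uniformly in $x\le T$. Hence $r_1$ is continuous, has
locally bounded variation, and $r_1(0)=0$. We use (\ref{r1}) to define $r$
pointwise.

The next lemma is also known \cite{Ma,GS,R2}; it follows quickly from
(\ref{pars}).

\begin{lemma}\label{L1}
\begin{itemize}
\item[a)] $\int_{\lm\le0}e^{a\sqrt{|\lm|}}d\rho<\infty$ for all $a$, and
$|\sigma|([k^2,(k+1)^2])\le C(1+k)^2$ for $k\ge0$.
\item[b)] $\int\tilde f\,d\sigma=\int_0^\infty fr\,dt$ for odd
$f\in C_0^\infty(\R)$.
\end{itemize}
\end{lemma}
\begin{proof}
For the first bound take $f=g=1_{[a,a+1]}$ in (\ref{pars}) and note that
$\tilde f(-y^2)\ge y^{-1}\sinh ay$. For the second take
$f=g=1_{[0,1]}\sin kt$; then $\tilde f(p^2)\ge1/(4p)$ for $2\le k\le p\le k+1$.
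For b), subtract from (\ref{pars}) the same identity with $q=0$, take
$g=2\eps^{-2}1_{[0,\eps]}$ and let $\eps\to0$. Since $\tilde g\to1$ and
$\tilde f$ decays rapidly at $+\infty$, part a) gives dominated convergence on
the left. The right side tends to $\int fr$ because $\int sg(s)\,ds=1$.
\end{proof}

\subsection{The equiconvergence theorem.}
For $0\le\al<1$ we introduce the condition
\begin{equation}\tag{$\mathrm{D}_\alpha$}
D_\al(K):=\int g_\al(K-k)\,d\sigma(k^2)=o(K^{1+\al}),\qquad K\to\infty .
\end{equation}
For $\al=0$ it is equivalent to
\[
\sup_{0\le h\le1}\bigl|\sigma((K+h)^2)-\sigma(K^2)\bigr|=o(K).
\]
This follows from the identities $d\sigma(K^2)=dD_0+D_0\,dK$ and
$D_0(K)=\int_0^\infty e^{-h}\sigma([(K-h)_+^2,K^2])\,dh$.

\begin{lemma}\label{L2}
Let $0\le\al<1$ and let \Da{} hold.
\begin{itemize}
\item[a)] Uniformly for $\psi$ in a bounded subset of $\mathcal S$, both
integrals
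\[
\int(K-k)_+^\al\psi(K-k)\,d\sigma(k^2),\qquad\int\psi(K-k)\,d\sigma(k^2)
\]
are $o(K^{1+\al})$.
\item[b)] If $f\in C_0^\infty(\R)$, then
$h^\al\int f((K-k)/h)\,d\sigma(k^2)=o(K^{1+\al})$ uniformly in $0<h\le1$.
\end{itemize}
\end{lemma}
\begin{proof}
By Proposition~\ref{P1}a (see Appendix), each integral in a) equals
$\int D_\al(K-u)\,d\mu(u)$ with $\int(1+u^2)\,d|\mu|\le C$. Fubini's theorem
applies by Lemma~\ref{L1}a. The range $|u|\le K/2$ gives $o(K^{1+\al})$, and
the rest gives $O(1)$.

In b), a bounded shift of $K$ lets us assume that
$\operatorname{supp}f\subset(0,\infty)$. Proposition~\ref{P1}b, applied to
the function $e^{hs}f(s)$, yields
\[
h^\al f(s/h)=\int_{u\ge0}g_\al(s-hu)e^{-hu}\,d\omega(u),\qquad\|\omega\|\le C.
\]
So the expression in b) is at most $C\sup_{K'\le K}|D_\al(K')|$ in modulus.
\end{proof}

Put $f_T=f1_{[0,T]}$, and denote the Riesz means of the Fourier sine integral
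by
\[
\mathcal F_K^\al f(x)=\frac2\pi\int_0^K\Bigl(1-\frac{k^2}{K^2}\Bigr)^\al
\sin kx\int_0^\infty f(s)\sin ks\,ds\,dk .
\]

\begin{theorem}\label{T1}
Let $q$ be any real locally integrable potential.
\begin{itemize}
\item[a)] Suppose that $\al\ge1$, or that $0\le\al<1$ and \Da{} holds. Then for
every $T>0$, uniformly on compact subsets of $[0,T)$,
\begin{equation}\label{equi}
S_K^\al(2x)-r(2x)=-\tfrac12\bigl(\mathcal F_{2K}^\al q_T(x)-q(x)\bigr)+o(1).
\end{equation}
\item[b)] If $0\le\al<1$ and \Da{} fails, then for almost every $t>0$ the means
$S_K^\al(t)$ have no finite limit.
\end{itemize}
\end{theorem}
\begin{proof}
a) Choose an even real $\eta\in C_0^\infty(-1,1)$ equal to $1$ near $0$. For
$a\ge1$ put
\begin{equation}\label{eK}
\begin{gathered}
\theta_a(k)=\frac1{2\pi}\int\eta(s/a)e^{iks}ds,\qquad
B_K(k)=(1-k^2/K^2)_+^\al,\\ e_K=B_K-B_K*\theta_a .
\end{gathered}
\end{equation}
The entire function $B_K*\theta_a$ is the Fourier transform of
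$G(s)=\check B_K(s)\eta(s/a)$, where $\check B_K$ is the inverse Fourier
transform of $B_K$. Lemma~\ref{L1}b with $f(s)=G(s-t)-G(s+t)$ gives
\begin{equation}\label{smooth}
\int(B_K*\theta_a)(\sqrt\lm)\,\varphi_0(t,\lm)\,d\sigma(\lm)=(G*r)(t).
\end{equation}
Let $a$ be fixed and let $t=2x$ range over a compact subset of $[0,2T)$. By
Riemann's localization principle, $G*r-\mathcal F_K^\al r_{2T}\to0$ uniformly
there. By (\ref{r1}) and the Dirichlet--Jordan test for $r_1$,
\[
(G*r)(2x)=-\tfrac12\mathcal F_{2K}^\al q_T(x)+r_1(2x)+o(1).
\]
It remains to compare (\ref{smooth}) with $S_K^\al$. For real $y$, the function
$p\mapsto\theta_a(iy-p)$ has integral $1$ and $L^1$ norm at most
$C_ae^{2a|y|}$. So $(B_K*\theta_a)(iy)$ obeys the same bound and tends to $1$.
Also $e_K\to0$ boundedly on $[0,2]$. By Lemma~\ref{L1}a and dominated
convergence,
\[
S_K^\al(t)-(G*r)(t)=R_K(t)+o(1),\qquad
R_K(t)=\int\zeta(k)e_K(k)\frac{\sin kt}{k}\,d\sigma(k^2).
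\]

If $\al\ge1$, Proposition~\ref{P2}a and Lemma~\ref{L1}a give $|R_K|\le C/a$,
with $C$ independent of $a$, $t$ and $K\ge1$. We let $K\to\infty$ and then
$a\to\infty$.

If $\al<1$, take $a=1$. For $k\ge1$ the function $Kk^{-1}\sin kt$ and each of
its derivatives in $k$ are $O(1+|K-k|)$. Multiplication by it therefore
preserves the form of the representation in Proposition~\ref{P2}b. Now
Lemma~\ref{L2}a gives $K^{1+\al}R_K(t)=o(K^{1+\al})$ uniformly in $t$.

b) Suppose that $S_K^\al$ converges on a set of positive measure. The integral
over $\lm<0$ converges by Lemma~\ref{L1}a. By Egorov's theorem, the integral
over $\lm\ge0$ tends to a limit $c(t)$ uniformly on a bounded set $E$ with
$|E|>0$. (The means are right-continuous in $K$, so the theorem applies.) Put
\[
d\tau_t=1_{\lm\ge0}\,\varphi_0(t,\lm)\,d\sigma-c(t)\delta_0,\qquad
U_t(\Lambda)=\int(\Lambda-\lm)_+^\al\,d\tau_t(\lm).
\]
Uniformly in $t\in E$ we have $|U_t(\Lambda)|\le C(1+\Lambda_+)^\al$ and
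$U_t(\Lambda)=o(\Lambda^\al)$ as $\Lambda\to\infty$. With $s=(K^2-\lm)/K$,
Proposition~\ref{P1}b gives
\begin{equation}\label{Ut}
\int s_+^\al\psi(s)\,d\tau_t(\lm)=K^{-\al}\int U_t(K^2-Ku)\,d\omega(u)=o(K^\al),
\end{equation}
uniformly for $t\in E$ and for $\psi$ in a bounded set of Schwartz functions on
$[0,\infty)$.

The function $n(k)=\int_E\sin^2kt\,dt$ tends to $|E|/2$ and has bounded
derivatives of all orders. For $k=K\sqrt{1-s/K}$, $0\le s\le K$, set
\[
\psi_{K,t}(s)=\Bigl(1+\frac kK\Bigr)^{-\al}e^{k-K}\,
\zeta\Bigl(\frac{4k}K\Bigr)\frac{k\sin kt}{K\,n(k)},
\]
and extend it by zero to $s>K$. On its support $k\ge K/4$, so every derivative
of $k$ with respect to $s$ is bounded. Moreover $K-k=s/(1+k/K)\ge s/2$. Thus
(\ref{Ut}) applies to the family $\psi_{K,t}$. The range $k\le K/2$
contributes an exponentially small amount to $D_\al(K)$, so
\[
D_\al(K)=K\int_E\int s_+^\al\psi_{K,t}(s)\,d\tau_t(\lm)\,dt+o(1)=o(K^{1+\al}).
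\qedhere
\]
\end{proof}

For $\al>0$ the means $\mathcal F_K^\al q_T$ converge at Lebesgue points, which
gives the following.

\begin{corollary}\label{C1}
For $\al\ge1$, $S_K^\al(2x)\to r(2x)$ at every Lebesgue point $x>0$ of $q$. For
$0<\al<1$ the same is true if and only if \Da{} holds. The integral
$(\ref{main})$ converges to $r$ a.e.\ if and only if $(\mathrm D_0)$ holds and
$\mathcal F_K^0q_T\to q$ a.e.\ on $(0,T)$ for every $T$.
\end{corollary}

For $\lm\ge0$ we have
$e^{-\eps\lm}=\int_0^\infty(1-\lm/\Lambda)_+\,\eps^2\Lambda e^{-\eps\Lambda}d\Lambda$,
and $\int e^{-\eps\lm}\varphi_0(t,\lm)\,d\rho_0\to0$ for $t>0$. So the case
$\al=1$ extends the Abelian formula of \cite{GS} to all potentials, with the
factor $e^{-\eps\lm}$ inserted for $\lm\ge0$ only.

\subsection{Estimates through the Weyl function.}
From now on $0\le\al<1$. For $k$ in the first quadrant put $M(k)=m(k^2)-ik$.
The following lemma is a local form of Pleijel's inequality \cite{Pl,Sa}.

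\begin{lemma}\label{L3}
Suppose that $M(x+i)\to0$ as $x\to+\infty$. Then for $0<\eps<1$
\begin{equation}\label{pl}
\begin{split}
\frac{D_\al(K)}K={}&-\frac2\pi\Re\int_\eps^1p_K(y)M(K+iy)\,dy\\
&+O\bigl(\eps^{1+\al}(K+|M(K+i\eps)|)\bigr)+o(1),
\end{split}
\end{equation}
where $p_K(y)=(-iy)^\al e^{iy}(1+iy/K)$. The constant in $O$ depends only on
$\al$, and $o(1)$ is uniform in $\eps$.
\end{lemma}
\begin{proof}
Let $\sigma_1$ be the restriction of $\sigma$ to $(4,\infty)$, $k_0=K+i\eps$,
and
\[
M_1(k)=M(k)-\int_{\lm\le4}\frac{d\sigma(\lm)}{\lm-k^2},\qquad
R(\lm,k)=\frac1{\lm-k^2}-\Re\frac1{\lm-k_0^2}.
\]
The Herglotz representations of $m(z)$ and $i\sqrt z$ give
$M_1(k)-\Re M_1(k_0)=\int R(\lm,k)\,d\sigma_1$. This extends $M_1$
symmetrically to $\{\Re k>0\}\setminus[2,\infty)$.

Let $\mathcal C$ be the positively oriented boundary of the rectangle with
vertices $1\pm i$, $K\pm i$, with the segment $I=[\bar k_0,k_0]$ removed. Put
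$f(k)=(K-k)^\al e^{k-K}$ and, for $\lm>4$,
\[
E(\lm)=g_\al(K-\sqrt\lm)+\frac1{\pi i}\int_{\mathcal C}f(k)R(\lm,k)k\,dk .
\]
By Cauchy's formula, $E(\lm)=-\frac1{\pi i}\int_IfRk\,dk$ for $\lm\ne K^2$. We
claim that
\begin{equation}\label{E}
|E(\lm)|\le C\eps^\al(K\eps)^2|\lm-k_0^2|^{-2}.
\end{equation}
On $I$ we have $|f|\le\eps^\al$ and $|k^2-K^2|\le3K\eps$. If
$|\lm-K^2|\ge6K\eps$, then $|R|\le CK\eps|\lm-k_0^2|^{-2}$ on $I$, which gives
(\ref{E}). Otherwise $|\lm-k_0^2|$ is comparable to $K\eps$, and we need
$E=O(\eps^\al)$. Write $2k/(\lm-k^2)=1/(\sqrt\lm-k)-1/(\sqrt\lm+k)$. All terms
are then bounded directly, except $\int_If(k)(\sqrt\lm-k)^{-1}dk$. For $\al>0$
its modulus is at most $2\eps^\al/\al$. For $\al=0$ it is bounded because
$f(K+iy)=1+O(|y|)$ and $|\int_I(\sqrt\lm-k)^{-1}dk|\le\pi$. At $\lm=K^2$ the
estimate follows by left continuity.

By (\ref{E}),
$\int|E|\,d(\rho+\rho_0)\le CK\eps^{1+\al}(\Im m(k_0^2)+K)$. Also
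$\int_{\mathcal C}fk\,dk=-\int_Ifk\,dk=O(K\eps^{1+\al})$. Integrating the
definition of $E$ against $\sigma_1$, we find
\[
D_\al(K)=-\frac1{\pi i}\int_{\mathcal C}fM_1k\,dk
+O\bigl(K\eps^{1+\al}(K+|M(k_0)|)\bigr)+o(K).
\]
Here we used that $M_1-M=O(K^{-2})$ for $\Re k\ge K/2$, $0<\Im k\le1$. On the
part of $\mathcal C$ where $\Re k\le K/2$, the function $f$ is exponentially
small and $M_1$ is polynomially bounded in $K$. The rest of the horizontal
sides gives $o(K)$ by the hypothesis. The two segments on $\Re k=K$ give the
main term.
\end{proof}

Put $Q(y)=\int_0^\infty|q|e^{-yx}dx$ and
$\hat q(k)=\int_0^\infty qe^{2ikx}dx$.

\begin{lemma}\label{L4}
Let $k=K+iy$, $K\ge4$, $0<y\le1$. The following holds with absolute constants
$C$ and $c_0>0$.
\begin{itemize}
\item[a)] If $Q(y)\le K/6$, then $|M(k)|\le CQ(y)$ and
$|M(k)+\hat q(k)|\le CQ(y)^2/K$.
\item[b)] Let $q=q_1+q_2$, where $q_2$ is real and locally absolutely
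continuous, and $|q_2|\le K^2/4$ on $[0,X]$. If
\[
\Omega:=Ke^{-yX}+\int_0^\infty\bigl(|q_1|+|q_2'|/K\bigr)e^{-yx}dx\le c_0K,
\]
then $|M(k)|\le C(\Omega+|q_2(0)|/K)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $m(x)$ be the logarithmic derivative of the Weyl solution at the energy
$k^2$. Then $\Im m(x)>0$ and $m'=q-k^2-m^2$.

a) The function $b=(m-ik)/(m+ik)$ satisfies $|b|\le1+2y/K$,
$|1-b|\le2|k|/K$, and
\begin{equation}\label{ric}
b'=-2ikb+\frac{q}{2ik}(1-b)^2,\qquad M(k)=\frac{2ikb(0)}{1-b(0)}.
\end{equation}
As $b$ is bounded, $2ikb(x)=-\int_x^\infty e^{2ik(s-x)}q(1-b)^2ds$. Hence
\[
|b(x)|\le\frac3K\int_x^\infty e^{-2y(s-x)}|q(s)|\,ds .
\]
In particular $|b(0)|\le3Q/K\le1/2$, so $|M|\le CQ$. Further,
\[
M+\hat q=b(0)M+\int_0^\infty e^{2ikx}q\,b(2-b)\,dx .
\]
The last integral is bounded by
$CK^{-1}\iint_{x<s}|q(x)q(s)|e^{-2ys}dx\,ds\le CQ^2/K$.

b) On $[0,X]$ put $\varkappa=\sqrt{k^2-q_2}$. Then $\Re\varkappa\ge K/2$,
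$|\varkappa|\le2K$ and $\Im\varkappa=Ky/\Re\varkappa\ge y/2$. Therefore
$|m+i\varkappa|\ge K/2$, the function $b=(m-i\varkappa)/(m+i\varkappa)$ is
bounded by an absolute constant, and
\[
b'+2i\varkappa b=\frac{2i(\varkappa q_1-\varkappa'm)}{(m+i\varkappa)^2}
=O\Bigl(\frac{|q_1|}K+\frac{|q_2'|}{K^2}\Bigr).
\]
Integration over $[0,X]$ with the factor $\exp(2i\int_0^x\varkappa)$ gives
$|b(0)|\le C\Omega/K$, which is at most $1/2$ if $c_0$ is small. Finally,
$m-i\varkappa=2i\varkappa b/(1-b)$ and $|\varkappa(0)-k|\le|q_2(0)|/K$.
\end{proof}

If $Q(y)<\infty$ for all $y>0$, then by part a) and the Riemann--Lebesgue lemma
$M(K+iy)\to0$ for each fixed $y\in(0,1]$. In particular, Lemma~\ref{L3}
applies.

\subsection{Optimal conditions on the size of the potential.}
Set
\[
\gamma=\frac{1+\al}{1-\al},\qquad\ell=K^{1/\gamma},\qquad\text{so that}\quad
K\ell^{-1-\al}=K^\al .
\]
Let $\mathcal K_0$ be the class of functions $v$ with
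$\int_0^\infty|v|(1+x)^{-1}dx<\infty$. For $0<\al<1$ let $\mathcal K_\al$ be
the class defined by $\int_0^L|v|\,dx=o(L^\gamma)$, $L\to\infty$.

\begin{theorem}\label{T2}
Let $0\le\al<1$.
\begin{itemize}
\item[a)] Condition \Da{} holds if $q=q_1+q_2$, where $q_1\in\mathcal K_\al$,
$q_2$ is real and locally absolutely continuous, and
$\int_0^L|q_2'|\,dx=o(L^{2\gamma})$.
\item[b)] For every locally integrable $v\ge0$ outside $\mathcal K_\al$ there is
a real $q$ with $|q|\le v$ for which \Da{} fails.
\item[c)] Condition \Da{} fails if $q(x)\ge cx^{2\gamma}-C$ with $c>0$.
\end{itemize}
\end{theorem}
\begin{proof}
a) Put $Q_1(y)=\int|q_1|e^{-yx}dx$ and $Q_2(y)=\int|q_2'|e^{-yx}dx$. As $y\to0$
we have $Q_1=o(y^{-\gamma})$ and $Q_2=o(y^{-2\gamma})$. Fix a small $\delta>0$
and take $\eps=\delta/\ell$, $X=\ell/\delta^2$. Then
$\sup_{[0,X]}|q_2|=o(K^2)$, and $\Omega\le K(e^{-1/\delta}+o(1))$ for
$y\ge\eps$. So for large $K$ and $\eps\le y\le1$, Lemma~\ref{L4}b gives
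$|M(K+iy)|\le CK$ and
\[
|M(K+iy)|\le\min\{|M(K+iy)|,CQ_1(y)\}
+C\Bigl(Ke^{-yX}+\frac{Q_2(y)+|q_2(0)|}K\Bigr).
\]
The $O$-term in (\ref{pl}) is thus at most $C\delta^{1+\al}K^\al$. We integrate
the last inequality against $y^\al dy$ over $[\eps,1]$. The exponential gives at
most $C\delta^{2+2\al}K^\al$. The fraction gives
$K^{-1}o(\eps^{1+\al-2\gamma})=o(K^\al)$. If $\al>0$, then $\gamma>1+\al$ and
the minimum gives $o(\eps^{1+\al-\gamma})=o(K^\al)$. If $\al=0$, then
$Q_1\in L^1(0,1)$ and the minimum gives $o(1)$ by dominated convergence. Since
$\delta$ is arbitrary, \Da{} follows.

b) Since $v\notin\mathcal K_\al$, there is $c>0$ with the following property.
For arbitrarily large $L$ there is a function $0\le u\le v$, supported in a
finite interval $[L,L']$, with $\int ux^{-\gamma}dx=c$. For $\al>0$ we can and
do take $L'=2L$.

Fix $0<\delta\le1/12$, and put $N=\|u\|_1\ge cL^\gamma$ and
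$Y=\int ux^{-1-\al}dx$. Averaging in $K$, we find $K\in[N/\delta,N/\delta+1]$
with
\begin{equation}\label{res}
\int u(x)\cos^2(2Kx-\pi\al/2)\,x^{-1-\al}dx\ge Y/4 .
\end{equation}
We have $Y\ge c_\delta K^\al$ with $c_\delta>0$. Indeed, $Y=c$ for $\al=0$,
while for $\al>0$ the numbers $Y$ and $N$ are comparable to $L^{\al\gamma}$ and
$L^\gamma$. Call $h(x)=u(x)\cos(2Kx-\pi\al/2)$ a block.

We choose blocks $h_n$ successively, mark their data by the index $n$, and put
$\eps_n=1/(n(K_n+L_n'))$ and $f_n=h_1+\dots+h_{n-1}$. Taking $L_n>L_{n-1}'+1$
large enough, we ensure that
\[
\|f_n\|_1^2\le\frac{K_n}n,\qquad
\sup_{0\le y\le1}|\hat f_n(K_n+iy)|\le\frac1n,\qquad
\int u_ne^{-\eps_jx}dx\le2^{-n}\quad(j<n).
\]
Let $q=\sum h_n$. Then $|q|\le v$, and for $y\ge\eps_n$
\[
Q(y)\le(K_n/n)^{1/2}+2^{-n}+\int u_ne^{-yx}dx ,
\]
where the last integral is at most $\delta K_n$. So $Q(\eps_n)\le K_n/6$ for
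large $n$, and
\[
K_n^{-1}\int_{\eps_n}^1y^\al Q(y)^2dy\le C\delta Y_n+o(1).
\]
Apply (\ref{pl}) with $K=K_n$, $\eps=\eps_n$, and replace $M$ by $-\hat q$ using
Lemma~\ref{L4}a. The $O$-term and the blocks other than $h_n$ contribute $o(1)$.
Uniformly for $x\in[L_n,L_n']$,
\[
\int_{\eps_n}^1p_{K_n}(y)e^{-2xy}dy
=e^{-i\pi\al/2}\,\Gamma(1+\al)(2x)^{-1-\al}(1+o(1)).
\]
By (\ref{res}), $D_\al(K_n)/K_n\ge(c_1-C\delta-o(1))Y_n-o(1)$, where $c_1>0$ and
$C$ depend only on $\al$. For small $\delta$ this rules out \Da{}.

c) Decouple $H$ by a Neumann condition at a point $C_1\ell$ beyond which
$q>5K^2$. This shows that the spectrum below $4K^2$ consists of $O(K\ell)$
eigenvalues. Hence $d\rho(k^2)$ vanishes on some interval
$[K'-h,K']\subset[K,2K]$ with $h=c_2/\ell$. Let $0\le f\in C_0^\infty(0,1)$,
$f\ne0$. The expression in Lemma~\ref{L2}b, taken at $K'$, then comes from
$\rho_0$ alone. Its modulus is comparable to $K^2h^{1+\al}$, that is, to
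$K^{1+\al}$. So \Da{} fails.
\end{proof}

Parts a) and b) say that \Da{} holds for all potentials with $|q|\le v$ if and
only if $v\in\mathcal K_\al$. For $q=x^\beta$, $\beta>0$, the means $S_K^\al$
converge to $r$ on $(0,\infty)$ if $\beta<2\gamma$ and diverge a.e.\ if
$\beta\ge2\gamma$. Thus the harmonic oscillator is exactly the borderline case
for ordinary convergence. For $q=e^x$ the means of every order $\al<1$ diverge
a.e., so the order one in Corollary~\ref{C1} cannot be lowered.

\subsection{A criterion in terms of the potential.}
We now assume that
\begin{equation}\label{G}
\int_x^X|q(s)|\,ds\le C(X^\gamma-x^\gamma)+o(X^\gamma),\qquad X\to\infty,
\end{equation}
uniformly in $0\le x\le X$. For $\al=0$ this covers every $q$ with
$\sup_x\int_x^{x+1}|q|<\infty$, in particular all of $L^p(\R_+)$,
$1\le p\le\infty$.

\begin{theorem}\label{T3}
Let $0\le\al<1$ and let $q$ satisfy $(\ref{G})$. Then \Da{} holds if and only if
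for every $c>0$
\begin{equation}\label{J}
J(K,c):=\int_1^{c\ell}q(x)\cos\Bigl(2Kx-\frac{\pi\al}2\Bigr)\frac{dx}{x^{1+\al}}
=o(K^\al),\qquad K\to\infty .
\end{equation}
\end{theorem}
\begin{proof}
By (\ref{G}), $Q(y)\le Cy^{-\gamma}$ for $y\le1$. Put
\[
P_K(s)=\frac1K\int_0^{\ell s}q(x)e^{2iKx}dx,\qquad
V_K(s)=\frac1K\int_0^{\ell s}q(x)\,dx .
\]
These functions are $O((1+s)^\gamma)$. Their variation on $[s,s']$ is at most
$C(s'^\gamma-s^\gamma)+o(1)$, uniformly for bounded $s'$. So every sequence
$K\to\infty$ has a subsequence along which they converge locally uniformly to
locally Lipschitz functions $P$, $V$. Consider two properties:
\begin{itemize}
\item[(N)] $P_K\to0$ locally uniformly;
\item[(N$'$)] $M(K+z/\ell)=o(K)$ for every $z$ with $\Im z>0$.
\end{itemize}
Since $m$ takes values in the upper half-plane, Montel's theorem shows that
(N$'$) is automatically locally uniform in $z$.

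\emph{Step 1: {\rm(N)} and {\rm(N$'$)} are equivalent.} Fix a sequence along
which $P_K\to P$ and $V_K\to V$. For $k=K+z/\ell$ and $b$ from (\ref{ric}), the
function $F_K(s)=e^{2iK\ell s}b(\ell s)$ satisfies $|F_K|\le1+o(1)$ and
\[
dF_K=-2izF_K\,ds+\frac K{2ik}\bigl(dP_K-2F_K\,dV_K+F_K^2\,d\overline{P_K}\bigr).
\]
For each $z$, a further subsequence of $F_K$ therefore converges locally
uniformly. The bounds on the variations allow us to pass to the limit in the
integrated equation. Every limit $F$ satisfies
\begin{equation}\label{dirac}
F'=i(V'-2z)F+\xi-\bar\xi F^2,\qquad|F|\le1,\qquad\xi=P'/(2i).
\end{equation}
If (N) holds, then $\xi=0$ and $|F(s)|=|F(0)|e^{2s\Im z}$. Hence $F(0)=0$, and
(\ref{ric}) gives (N$'$).

Conversely, let (N$'$) hold, so that $F(0)=0$ for each $z$ with $\Im z>0$. The
solution of
\[
Y_1'=\bar\xi Y_2,\qquad Y_2'=i(V'-2z)Y_2+\xi Y_1,\qquad Y_1(0)=1,\quad Y_2(0)=0,
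\]
is entire in $z$. For $\Im z>0$ it is $Y_1=\exp\int_0^s\bar\xi F$, $Y_2=FY_1$.
For $\Im z\le0$ we have $(|Y_1|^2-|Y_2|^2)'=-4\Im z\,|Y_2|^2\ge0$. In both cases
$Y_1\ne0$ and $|Y_2/Y_1|\le1$. By Liouville's theorem, $F=Y_2/Y_1$ does not
depend on $z$. Comparing (\ref{dirac}) for two values of $z$ gives $F=0$, and
then $\xi=0$. This proves (N).

\emph{Step 2: \Da{} implies {\rm(N$'$)}.} Let $\nu_K$ be the image of the measure
$\ell K^{-2}d\rho(k^2)$ on $|k-K|\le1$ under the map $u=\ell(k-K)$. Apply
Lemma~\ref{L2}b with $h=1/\ell$ at the points of $[K-1,K+1]$. It shows that
$\nu_K\to\frac2\pi du$ vaguely and that the $\nu_K$-measures of unit intervals
are uniformly bounded. By Lemma~\ref{L1}a, the integral of
$(\lm-K^2)^{-2}d\rho$ over the remaining $\lm$ is $O(1)$. Therefore
\[
\frac{\Im m((K+z/\ell)^2)}K
=\frac{1+o(1)}2\int\frac{\Im z}{|u-z|^2}\,d\nu_K(u)+O(1/\ell)\longrightarrow1
\]
locally uniformly in $z$. Thus the imaginary part of $M(K+z/\ell)/K$ tends to
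zero, and so does its derivative in $z$. By Lemma~\ref{L4}a,
$\limsup|M(K+iR/\ell)|/K\le CR^{-\gamma}$ for all large $R$. This gives (N$'$).

\emph{Step 3: $(\ref{J})$ implies {\rm(N)}.} We have
\[
K^{-\al}\bigl(J(K,c')-J(K,c)\bigr)
=\Re\Bigl(e^{-i\pi\al/2}\int_c^{c'}s^{-1-\al}dP_K(s)\Bigr).
\]
So $\Re(e^{-i\pi\al/2}P')=0$ a.e.\ for every limit $P$. If $P$ is the limit
along a sequence of values $K$, then the limit along $K+1/\ell$ has derivative
$e^{2is}P'(s)$. The two conditions together force $P'=0$ a.e.

\emph{Step 4.} Put $Z(x)=\int_x^\infty y^\al e^{-2y}dy$. By Steps 1--3 it
remains to show that (N) and (N$'$) imply
\begin{equation}\label{DJ}
D_\al(K)/K=\tfrac2\pi Z(0)J(K,c)+o(K^\al)\quad\text{for every }c>0 .
\end{equation}
Use (\ref{pl}) with $\eps=\delta/\ell$; its $O$-term is at most
$C\delta^{1+\al}K^\al$ for large $K$. Fix a large $R$. On $[\delta/\ell,R/\ell]$
both $M(K+iy)$ and $\hat q(K+iy)=K\int e^{-2y\ell s}dP_K(s)$ are uniformly
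$o(K)$. On $[R/\ell,1]$, Lemma~\ref{L4}a gives
$\int y^\al|M+\hat q|\,dy\le CR^{1+\al-2\gamma}K^\al$. Next,
$\int_{1/\ell}^1y^{1+\al}|\hat q(K+iy)|\,dy=o(K^\al)$: the range $y<y_0$ gives at
most $Cy_0K^\al$, and the rest tends to zero. So $p_K(y)$ may be replaced by
$(-iy)^\al$. Letting $\delta\to0$ and $R\to\infty$ after $K\to\infty$, we obtain
\begin{align*}
\frac{D_\al(K)}K&=\frac2\pi\Re\int_{1/\ell}^1(-iy)^\al\hat q(K+iy)\,dy+o(K^\al)\\
&=\frac2\pi\int_0^\infty q(x)\cos\Bigl(2Kx-\frac{\pi\al}2\Bigr)
\frac{Z(x/\ell)-Z(x)}{x^{1+\al}}\,dx+o(K^\al).
\end{align*}
The last fraction differs from $Z(0)x^{-1-\al}1_{[1,c\ell)}(x)$ by
$\ell^{-1-\al}G_c(x/\ell)-G_1(x)$, where
\[
G_c(s)=s^{-1-\al}\bigl(Z(s)-Z(0)1_{s<c}\bigr).
\]
This function is piecewise smooth on $[0,\infty)$ and decays exponentially
together with its derivative. The first difference term contributes at most
$K^\al|\int G_c\,dP_K|$, which is $o(K^\al)$ by (N) and integration by parts. The
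second contributes $o(1)$ by the Riemann--Lebesgue lemma. This proves
(\ref{DJ}).
\end{proof}

We finish with two consequences for ordinary convergence.

\begin{corollary}
\begin{itemize}
\item[a)] Let $q$ be $\pi$-periodic and belong to $L^p(0,\pi)$ for some $p>1$.
The integral $(\ref{main})$ converges to $r$ a.e.\ if
\begin{equation}\label{per}
\int_0^\pi q(x)\cos2nx\,dx=o(1/\log n),\qquad n\to\infty,\quad n\in\mathbb N,
\end{equation}
and diverges a.e.\ otherwise.
\item[b)] If $q\in L^p(\R_+)$, $1<p<\infty$, then $(\ref{main})$ holds a.e. For
$p=1$ and for $p=\infty$ there is $q\in L^p(\R_+)$ for which the integral
diverges a.e.
\end{itemize}
\end{corollary}
\begin{proof}
If $q_T\in L^p$, $p>1$, then $\mathcal F_K^0q_T\to q_T$ a.e.\ by the
Carleson--Hunt theorem \cite{Ca,Hu}. So in a) we must show that (\ref{J}) with
$\al=0$ is equivalent to (\ref{per}). Put $g(K)=\int_0^\pi qe^{2iKx}dx$; both $g$
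and $g'$ tend to zero. Replacing $1/x$ by $1/(\pi j)$ on $[\pi j,\pi(j+1))$,
$j\ge1$, changes $q(x)/x$ by an integrable function. Hence
\[
\pi J(K,c)=\Re\bigl(g(K)\Sigma_K\bigr)+o(1),\qquad
\Sigma_K=\sum_{1\le j\le cK/\pi}\frac{e^{2\pi iKj}}j .
\]
Let $n$ be an integer nearest to $K$. Then $\Im\Sigma_K=O(1)$,
$|\Sigma_K|\le C+\log\min(n,|K-n|^{-1})$ and $g(K)-g(n)=o(1)|K-n|$. So
$\pi J(K,c)=\Re g(n)\Re\Sigma_K+o(1)$. As $\Sigma_n=\log n+O(1)$, part a)
follows.

For $p<\infty$ we have $L^p(\R_+)\subset\mathcal K_0$, so (\ref{equi}) holds with
$\al=0$. This settles $1<p<\infty$. For $p=1$ let $f$ be Kolmogorov's integrable
$2\pi$-periodic function whose Fourier series diverges a.e., and put $q=2^{-j}f$
on $[2\pi j,2\pi(j+1))$. Fourier series and integrals are locally equiconvergent
\cite[Chapters VIII and XVI]{Z}, so $S_K^0$ diverges a.e. For $p=\infty$ take the
continuous potential $\sum_{j\ge1}j^{-2}\cos(2^{j^2+1}x)$, which violates
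(\ref{per}).
\end{proof}

\section{Appendix}

Here we prove the two facts from real analysis used above. The first is in the
spirit of the classical consistency theorems for Riesz means.

\begin{proposition}\label{P1}
Let $0\le\al<1$, and let $\psi$ range over a bounded subset of $\mathcal S$.
\begin{itemize}
\item[a)] Each of the functions $s_+^\al\psi(s)$ and $\psi(s)$ has the form
$g_\al*\mu$, where $\mu$ is a measure with $\int(1+u^2)\,d|\mu|(u)\le C$.
\item[b)] $s_+^\al\psi(s)=\int(s-u)_+^\al\,d\omega(u)$, where $\omega$ is
supported in $[0,\infty)$, $\|\omega\|\le C$, and $|\omega|([R,\infty))\to0$ as
$R\to\infty$ uniformly in $\psi$.
\end{itemize}
The statements on $s_+^\al\psi$ involve only the restriction of $\psi$ to
$[0,\infty)$.
\end{proposition}
\begin{proof}
We have $g_\al*g_{-\al}=c\,g_1$ with $c=\Gamma(1+\al)\Gamma(1-\al)$, and
$(1+\partial)^2g_1=\delta$. So either function $f$ equals $g_\al*\mu$ with
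$\mu=c^{-1}(1+\partial)^2(g_{-\al}*f)$. For $f=\psi$ this $\mu$ is a rapidly
decreasing function. For $f=s_+^\al\psi$,
\[
(g_{-\al}*f)(s)=s_+\int_0^1(1-v)^{-\al}v^\al e^{-s(1-v)}\psi(sv)\,dv .
\]
The integral is a Schwartz function of $s\ge0$, since
$\max(sv,s(1-v))\ge s/2$. Thus $\mu$ is a point mass at $0$ plus a rapidly
decreasing density on $[0,\infty)$, with uniform bounds. This proves a).

For b), let $\omega_0=\sum_{n\ge0}(-1)^n\binom{1+\al}{n}g_0^{*n}$, where
$g_0^{*0}=\delta$. The coefficients are absolutely summable, so $\omega_0$ is a
finite measure on $[0,\infty)$. Its Laplace transform is $(p/(1+p))^{1+\al}$,
whence $g_\al=s_+^\al*\omega_0$. We take $\omega=\omega_0*\mu$. The identities in
a) and b) hold at every point because both sides are right-continuous.
\end{proof}

\begin{proposition}\label{P2}
Let $e_K$ be defined by $(\ref{eK})$.
\begin{itemize}
\item[a)] If $\al\ge1$, there is a probability measure $\pi_K$ on $[-K,K]$ such
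that
\[
|e_K(k)|\le\frac C{aK}\int(1+|k-p|)^{-3}d\pi_K(p),\qquad a\ge1 .
\]
\item[b)] If $0\le\al<1$, $a=1$ and $K\ge4$, then
\[
K^\al\zeta(k)e_K(k)=(K-k)_+^\al\psi_1(K-k)+\psi_2(K-k),
\]
where $\psi_1,\psi_2$ stay in a bounded subset of $\mathcal S$ and both terms
vanish for $k\le1$.
\end{itemize}
\end{proposition}
\begin{proof}
The function $\theta_1\in\mathcal S$ has integral $1$, and all its other moments
vanish.

a) The function $\Theta=k_+-k_+*\theta_1$ is bounded and rapidly decreasing, and
$\Theta''=\delta-\theta_1$. Hence $e_K=B_K''*(a^{-1}\Theta(a\,\cdot))$. For
$\al\ge1$, $B_K''$ is a measure on $[-K,K]$ of total variation $C/K$.

b) Take $\chi\in C_0^\infty(-1,1)$ equal to $1$ near $0$, and write
\[
K^\al B_K(k)=f(K-k)+f(K+k)+N(k),\qquad f(s)=s_+^\al(2-s/K)^\al\chi(s).
\]
The term $f(K-k)$ gives $\psi_1$, and $f(K+k)=0$ for $k\ge0$. The functions
$f*\theta_1$ are bounded in $\mathcal S$, and $K+k\ge|K-k|$ for $k\ge0$. So the
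convolutions of the first two terms with $\theta_1$, multiplied by $\zeta$, can
be included in $\psi_2$.

The function $N$ is smooth, and $|N^{(j)}(k)|\le C_j(1+||k|-K|)^{\al-j}$. Taylor's
formula of order $n$ and the vanishing of the moments give
\[
|(N-N*\theta_1)^{(j)}(k)|\le C_{j,n}(1+||k|-K|)^{\al-j-n}
\]
for all $j$ and $n$. Thus $\zeta\,(N-N*\theta_1)$ can be included in $\psi_2$ as
well.
\end{proof}

\end{document}
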